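\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\tX}{\widetilde X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\pic}{{\rm Pic}}
\newcommand{\Res}{{\rm Res}}

\title{Brill--Noether theory of pencils on generic normal surface singularities}
\author{Claude}
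\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a generic normal surface singularity whose link is a given rational homology sphere, an effective cycle $Z$ on its resolution $\tX$, and a Chern class $l'$. We solve the Brill--Noether problem for pencils of class $l'$ on $Z$. The pencils are stratified by the cycles on which their members vanish. We show that every stratum is smooth of an explicit dimension, and we give a necessary and sufficient condition, in terms of the resolution graph, for it to be nonempty. Earlier results, due to Nagy, concern degree two.

As consequences we determine when some line bundle of class $l'$ has two independent sections, and which multidegrees occur for holomorphic maps $\tX\to\bP^1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a resolution graph $\cT$ which is a tree of rational curves, and a resolution $\tX$ with this graph and generic analytic structure. Nagy and N\'emethi study the effective cycles $Z$ on $\tX$ as analogues of general smooth curves, with a Chern class $l'\in L'$ in the role of the degree. Their theory starts from the following formulas.

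\begin{theorem}[\cite{NN1,NN2}]\label{th:NN}
(a) For any analytic structure, a generic $\cL\in\pic^{l'}(Z)$ has $h^1(Z,\cL)=-\min_{0\le l\le Z}\{\chi(l)+(l',l)\}$.

(b) If $\tX$ is generic and $|Z|$ is connected, then $h^1(\cO_Z)=1-\min_{0<l\le Z}\chi(l)$.
\end{theorem}

They also computed the dimensions of the images of Abel maps \cite{NN3}, and Nagy \cite{N1} gave an algorithm for the cohomology of all natural line bundles. These results concern bundles which are prescribed, or generic in a prescribed family. The Brill--Noether problem asks which special bundles exist at all.

Its first case is that of pencils. A general curve of genus $g$ has a pencil of degree $d$ if and only if $2d+1-g\ge3$, and the pencils then form a smooth variety of dimension $2d-g-2$, see \cite{AC,ACGH}. For generic singularities the closest earlier result treats degree two.

\begin{theorem}[Nagy \cite{N2}]\label{th:Nagy}
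Let $\tX$ be generic and let $Z\ge E$ be such that $\omega_Z$ has no fixed components. Let $u,u'$ be vertices, possibly equal, with $Z_u=Z_{u'}=1$ and $h^1(\cO_Z)-h^1(\cO_{Z-E_u})\ge3$. Then $h^0(Z,\cL)=1$ for all $\cL$ in the image of the Abel map of class $-E_u^*-E_{u'}^*$.
\end{theorem}

A partial converse is proved there as well. In this article we treat all cycles and all Chern classes.

A \emph{pencil} of class $l'$ on $Z$ is a pair $(\cL,V)$ with $\cL\in\pic^{l'}(Z)$ and $V\subset H^0(Z,\cL)$ of dimension two. Assume that it has no fixed components, that is, $V\to H^0(E_v,\cL)$ is nonzero for all $v\in|Z|$. Base points are allowed. Call $v$ \emph{horizontal} if this map is injective, and \emph{vertical} otherwise. For vertical $v$ the kernel is a line, whose generator vanishes along $E_v$ to some order $1\le m_v\le Z_v$. A maximal connected set of vertical vertices with the same kernel gives a cycle $B_j=\sum m_vE_v$, which we call a \emph{block}. The set of blocks is the \emph{type} of the pencil.

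\begin{definition}\label{def:type}
A \emph{type} on $Z$ is a set $\tau=\{B_1,\dots,B_n\}$, $n\ge0$, of cycles $0<B_j<Z$ with connected supports, no two of which have a common vertex. Put $m=\sum_jB_j=\sum_vm_vE_v$. The vertices of $|m|$ are vertical, and the other vertices of $|Z|$ are horizontal.

For $0\le l\le Z-m$ we attach the following numbers to the vertices and edges of $|Z|$:
\begin{align*}
k_v&=\#\{i\in\{0,1,2\}\,:\ i\,m_v<m_v+l_v\},\\
k_{vw}&=\begin{cases}\min(k_v,k_w)&\text{if $v,w$ lie in the same block},\\
\min(3,l_v+l_w-1)&\text{if $v,w$ are horizontal and lie in $|l|$},\\
\max(0,k_v+k_w-3)&\text{otherwise}.\end{cases}
\end{align*}
Put $\kappa(l)=\sum_vk_v-\sum_{vw}k_{vw}$. The type $\tau$ is \emph{admissible} for $(Z,l')$ if
\begin{itemize}
\item[(A1)] $(l'-B_j,E_v)\ge0$ whenever $v$ is horizontal, or $v\in|B_j|$ and $m_v<Z_v$;
\item[(A2)] $(l'-m+B_j,E_v)\ge0$ whenever $v\in|B_j|$;
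\item[(B)] $\chi(l)+(2l'-m,l)+n\ge\kappa(l)$ for all $0<l\le Z-m$.
\end{itemize}
\end{definition}

Condition (B) is the counterpart of $2d+1-g\ge3$. The number $3=\dim{\rm PGL}_2$ is replaced by $\kappa(l)$ because different parts of a reducible cycle can be moved by different M\"obius transformations. The main result is the following.

\begin{theorem}\label{th:main}
Let $Z>0$ and $l'\in L'$, and let $\tX$ be generic. For a type $\tau$ let $G_\tau$ be the scheme of pencils of class $l'$ and type $\tau$ on $Z$.

(1) $G_\tau$ is nonempty if and only if $\tau$ is admissible.

(2) In that case $G_\tau$ is smooth of pure dimension
\[\rho(\tau)=h^1(\cO_Z)+2\big(\chi(Z)+(l',Z)-2\big)-\sum_{j=1}^n\big(\chi(B_j)+(l',B_j)-1\big).\]
\end{theorem}

By Theorem \ref{th:NN}(b) this dimension is topological.

\begin{cor}\label{cor:W}
Let $\tX$ be generic. Some $\cL\in\pic^{l'}(Z)$ has $h^0(Z,\cL)\ge2$ if and only if $(Z-F,l'-F)$ has an admissible type $\tau$ for some $0\le F<Z$. The dimension of the space of all pencils of class $l'$ is the maximum of $\rho(\tau)+h^1(\cO_Z)-h^1(\cO_{Z-F})$ over these $F$ and $\tau$.

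If $h^0(\cO_Z)=1$, then the Abel map $c^{l'}(Z)$ is injective if and only if $(Z,l')$ has no admissible type.
\end{cor}

By Serre duality this also decides whether the value $h^1\ge2$ occurs in a given Chern class.

For pencils without base points a single type has to be tested. Let $Z\ge E$ and $0\ne l'\in-\mathcal S'$. Let $Z_1,\dots,Z_n$ be the restrictions of $Z$ to the connected components of $\{v:(l',E_v)=0\}$. Let $M_j$ be the largest cycle minimizing $\chi$ on $0<l\le Z_j$, and put $p_j=1-\chi(M_j)$.

\begin{cor}\label{cor:Luroth}
Let $\tX$ be generic. Some $\cL\in\pic^{l'}(Z)$ is globally generated if and only if $\{M_1,\dots,M_n\}$ is admissible. For $Z\gg0$ this is equivalent to the existence of a holomorphic map $\tX\to\bP^1$ of degree $(l',E_v)$ on each $E_v$. In particular:

(a) If $(l',E_v)>0$ for all $v$, the condition is that $\chi(l)+2(l',l)\ge3$ for all $0<l\le Z$.

(b) If $l'=-dE_u^*$, the condition is that $d\ge(M_j,E_u)$ for all $j$, and $\chi(l)+2d\,l_u+\sum_jp_j\ge3$ for all $E_u\le l\le Z$.
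\end{cor}

If $Z_u=1$ and $h^0(\cO_Z)=1$, the last inequality for $l=Z$ reads $2d-2\ge h^1(\cO_Z)-h^1(\cO_{Z-E_u})$. For $d=2$ this is the threshold in Theorem \ref{th:Nagy}.

Smoothness and the necessity of admissibility are proved in Sections 3 and 4, by adapting the classical infinitesimal argument for pencils on a general curve. The harder part is existence. The Picard variety is an affine space, so the intersection theory used for smooth curves is not available. In Section 5 we instead construct the surface together with its pencil. We then deform the pair until the obstruction space vanishes, which makes the pencil spread to the generic singularity. The plumbing construction is in the spirit of Winters \cite{W}, and the idea of testing regluings against differential forms comes from \cite{NN2}. Linear series of higher dimension are not treated here.

\section{Preliminaries}

\subsection{The resolution}
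Let $\tX$ be a good resolution of a complex normal surface singularity, regarded as a germ along the exceptional curve $E=\bigcup_vE_v$. We assume that the link is a rational homology sphere. Thus every $E_v$ is rational and the graph $\cT$ is a tree. The support $|l|$ of a cycle denotes both a curve and a set of vertices. Singular points of $E$ are called nodes.

\subsection{Topological invariants}
The $E_v$ span a negative definite lattice $L$. Its dual $L'$ has the basis $E_v^*$ with $(E_v^*,E_w)=-\delta_{vw}$, and the $E_v^*$ generate the Lipman cone $\mathcal S'$. The function $\chi(l)=-(l,l+K)/2$ satisfies
\[\chi(E_v)=1,\qquad\chi(a+b)=\chi(a)+\chi(b)-(a,b),\]
and therefore
\begin{equation}\label{eq:submod}
\chi(\max(a,b))+\chi(\min(a,b))\le\chi(a)+\chi(b).
\end{equation}
Adding to a cycle a neighbour of its support does not increase $\chi$. Hence a maximal minimizer of $\chi$ on $0<l\le Z_j$ has support $|Z_j|$, and it is unique by \eqref{eq:submod}. So $M_j$ is well defined.

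\subsection{Analytic invariants}
The set $\pic^{l'}(Z)$ of line bundles of degree $d_v:=(l',E_v)$ on each $E_v\subset|Z|$ is an affine space over $H^1(\cO_Z)$. For such a bundle $\chi(\cL|_l)=\chi(l)+(l',l)$. The Abel map $c^{l'}(Z)$ sends an effective Cartier divisor to its line bundle. Its fibre over $\cL$ is the set of sections without fixed components, modulo $H^0(\cO_Z^*)$, see \cite{NN1}.

For a line bundle $\cN$ on a cycle $l$ we have $H^1(\cN)^*=H^0(\omega_l\otimes\cN^{-1})$, where $\omega_l=\Omega^2_{\tX}(l)/\Omega^2_{\tX}$. A section $g$ of $\cN$ over a small annulus around a point of $E_v$ defines a class $[g]\in H^1(\cN)$. Its pairing with a form $\omega$ is the double residue $\Res(g\omega)$ at that point.

\section{Pencils and their deformations}

Fix $Z$, $l'$ and $\tau$. Using a Poincar\'e bundle, consider the scheme of tuples $(\cL,s_0,s_1,c_1,\dots,c_n)$, where $s_i\in H^0(Z,\cL)$, $c_j\in\bP^1$, and the combination $b_j$ of $s_0,s_1$ given by $c_j$ vanishes on $B_j$. The tuples which span a pencil of type $\tau$ form an open subscheme $\widehat G_\tau$. We set $G_\tau=\widehat G_\tau/{\rm GL}_2$; the action is free.

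Let $(\cL,V)$ have type $\tau$. Let $\cA_0\subset{\rm Hom}(V,\cL)$ be the sheaf of those $\phi$ for which each $\phi(b_j)$ vanishes on $B_j$. If two blocks $B_j,B_k$ meet, then $b_j,b_k$ are independent. Hence we have an exact sequence
\begin{equation}\label{eq:A}
0\to\cA_0\to\cL^{\oplus2}\to\textstyle\bigoplus_j\cL|_{B_j}\to0 .
\end{equation}
Multiplication embeds $\cO_Z$ in $\cA_0$, since there are no fixed components. Regarding ${\rm End}\,V$ as a constant sheaf, put
\[\cD_0=\cA_0/\cO_Z,\qquad\cD=(\cA_0+{\rm End}\,V)/\cO_Z .\]
For $0\le l\le Z-m$ define the following subsheaves of $\cL^2|_{m+l}$:
\[\cN_l=\cL^2(-m)|_l,\qquad\cJ_l=\cN_l+S^2V .\]
Thus a section of $\cJ_l$ is a section of $\cL^2|_{m+l}$ whose restriction to $m$ comes locally from $S^2V$. We omit the index when $l=Z-m$.

The sheaves $\cD$ and $\cJ_l$ are only sheaves of vector spaces, and for them $\chi$ means $h^0-h^1$. Both $\cD/\cD_0$ and $\cJ_l/\cN_l$ equal $\bigoplus_j\C_{|B_j|}$, which has no $H^1$. So we have an exact sequence
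\begin{equation}\label{eq:J}
0\to H^0(\cN_l)\to H^0(\cJ_l)\to\C^n\to H^1(\cN_l)\to H^1(\cJ_l)\to0,
\end{equation}
and a similar one for $\cD$. In particular $\chi(\cJ_l)$ is the left hand side of (B), and $H^1(\cJ)\to H^1(\cJ_l)$ is onto. The map
\[W:\cD\to\cJ,\qquad\phi\mapsto s_0\phi(s_1)-s_1\phi(s_0),\]
is an isomorphism away from the base points, so it is onto on $H^1$.

\begin{lemma}\label{lem:def}
Suppose $H^1(\cD)=0$. Then there is no obstruction to deforming the pencil, with its type, along locally trivial infinitesimal deformations of $Z$ and its subcycles. Moreover $G_\tau$ is smooth of dimension $\rho(\tau)$ at $(\cL,V)$.
\end{lemma}
\begin{proof}
Consider a tuple over an Artin ring and an extension of the ring with one-dimensional kernel. Near a point, choose a basis of the pencil containing the members $b_j$ of the at most two blocks through the point. Each such $b_j$ is an equation of $B_j$ times a function. Lifting the $c_j$ and all the functions lifts the tuple locally. The lifts have no automorphisms, and their isomorphism classes form a torsor under $\cD$. Hence a global lift exists. The lifted $c_j$ is the same along all of $|B_j|$, as this curve is connected.

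It follows that $\widehat G_\tau$ is smooth at our point. Its tangent space is an extension of $H^0(\cD)$ by $H^0(\cO_Z)$. So $\dim G_\tau=h^0(\cO_Z)+\chi(\cD)-4$, which equals $\rho(\tau)$ by \eqref{eq:A}.
\end{proof}

Next we explain $\kappa(l)$. Let $I_v\subset S^2V$ be the kernel of restriction to $(m_v+l_v)E_v$. It has codimension $k_v$, and for $v\in|B_j|$ it consists of the quadrics divisible by $b_j^{k_v}$. For an edge put $I_{vw}=I_v+I_w$, with one exception. If $v,w\in|l|$ are horizontal, choose $0\ne b\in V$ vanishing at the node, and let $I_{vw}$ consist of the quadrics divisible by $b^{k_{vw}}$. In every case $I_{vw}$ has codimension $k_{vw}$. Since the graph has no cycles, the space
\[K_l=\Big\{(q_v)\in\textstyle\bigoplus_vS^2V/I_v\ :\ q_v\equiv q_w\bmod I_{vw}\ \text{ for all edges }vw\Big\}\]
has dimension $\kappa(l)$.

Each element of $K_l$ glues to a section of $\cJ_l$. Indeed, at an ordinary edge $q_v$ and $q_w$ have a common lift to $S^2V$. In the exceptional case use the inclusion $(x,y)^{l_v+l_w-1}\subset(x^{l_v},y^{l_w})$. Thus
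\begin{equation}\label{eq:K}
K_l\subset H^0(\cJ_l).
\end{equation}

\begin{lemma}\label{lem:nec}
If $H^1(\cD)=0$, then $\tau$ is admissible.
\end{lemma}
\begin{proof}
For $v$ as in (A1), $b_j$ induces a nonzero section of $\cL(-B_j)$ on $E_v$. For $v\in|B_j|$ the image of $V$ in $H^0(E_v,\cL)$ is a line. If $w$ is a neighbour in another block $B_k$, then $b_k$ spans this line and vanishes to order at least $m_w$ at $E_v\cap E_w$. Summing over such $w$ gives (A2). Finally $H^1(\cJ_l)=0$, so (B) follows from \eqref{eq:K}.
\end{proof}

\section{Generic analytic structures on surface singularities}

By Grauert \cite{G}, a neighbourhood of $E_v$ is isomorphic to a neighbourhood of the zero section in the total space $N_v$ of $\cO_{\bP^1}(E_v^2)$. Let $T_v\subset N_v$ be the zero section with multiplicity $Z_v$.

A \emph{gluing datum} assigns to each edge $vw$ of $|Z|$ a point on each of the two zero sections, and at each point a jet of coordinates $(x,y)$ of a fixed large order. We require $E_v=\{x=0\}$ and $E_w=\{y=0\}$, and that the points on one component are distinct. The gluing data form a smooth irreducible variety $Q$. For $q\in Q$, gluing the $T_v$ along the schemes ${\rm Spec}\,\C[x,y]/(x^{Z_v},y^{Z_w})$ gives a curve $Z_q$. This locally trivial family contains the cycle $Z$ of every analytic structure. A statement holds for \emph{generic} $\tX$ if it holds for $q$ in a dense Zariski open subset of $Q$.

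Let $p\in E_v=\{x=0\}$ be a point which is not a node. Let $\theta$ be a vector field near $p$, tangent to $E_v$, with poles along $y=0$. Regluing a neighbourhood of $p$ by $1+\epsilon\theta$ gives a first order deformation of $Z_q$.

This deformation comes from a tangent vector of $Q$. Indeed, the sheaf of vector fields tangent to $E_v$, restricted to $T_v$, is filtered by line bundles of nonnegative degree on $\bP^1$, so it has no $H^1$. Hence $\theta$ differs by a regular germ from a vector field on $T_v\setminus\{p\}$, and that field merely moves the coordinates at the nodes. Such $\theta$ span all locally trivial first order deformations. So our family is complete in the sense of Laufer \cite{L}, which is the notion underlying genericity in \cite{NN2}.

\begin{lemma}\label{lem:gen}
(1) For generic $q$, every pencil of class $l'$ and type $\tau$ on $Z_q$ has $H^1(\cD)=0$.

(2) If some $Z_q$ carries such a pencil with $H^1(\cD)=0$, then so does the generic $Z_q$. If the given pencil has no base points, the same can be required on the generic $Z_q$.
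\end{lemma}
\begin{proof}
We have $H^1(\cO_{T_v})=0$. So line bundles of class $l'$, and their infinitesimal deformations, are obtained by gluing the pullbacks of $\cO_{\bP^1}(d_v)$ along the finite schemes above. These gluings, together with $(s_0,s_1,c_1,\dots,c_n)$ of type $\tau$, form a scheme $\cG$ of finite type over $Q$. In (2), the map $\cG\to Q$ is smooth at the given point by Lemma \ref{lem:def}, hence open near it. This proves (2).

For (1), stratify $\cG_{red}$ by smooth varieties. By generic smoothness, every stratum is smooth over a dense open subset of $Q$. For $q$ in this subset, every pencil of type $\tau$ extends, with its type, over every tangent vector of $Q$.

Fix such a pencil and choose a general point $p_v$ on each $E_v$. In a suitable basis and suitable coordinates, $f=s_1/s_0$ equals $y$ if $v$ is horizontal and $x^{m_v}$ if $v$ is vertical. Near $p_v$, $W$ identifies $\cD_0$ with $x^{m_v}\cO_Z\,s_0^2$. Extend the pencil over the regluing by $\theta$. This gives sections of $\cD$ on $Z\setminus\{p_v\}$ and near $p_v$ whose difference is $\theta(f)s_0^2$. So $[\theta(f)s_0^2]=0$ in $H^1(\cD)$.

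Taking $\theta=g\partial_y$, respectively $\theta=gx\partial_x$, we obtain in this way every meromorphic germ of $\cD_0$ at $p_v$. The complement of the points $p_v$ is affine, so the classes of these germs span $H^1(\cD_0)$, and hence $H^1(\cD)$.
\end{proof}

\section{Pencils on generic singularities}

We begin with a known fact on rational functions, essentially due to Eisenbud and Harris \cite{EH}.

\begin{lemma}\label{lem:P1}
Let $1\le e_1,\dots,e_k\le d$ satisfy $\sum(e_i-1)=2d-2$. There are a map $\varphi:\bP^1\to\bP^1$ of degree $d$ and distinct points $p_i$ of ramification index $e_i$ such that:

(i) the values $\varphi(p_i)$ are distinct;

(ii) if a section of $\varphi^*\cO(2)$ is constant modulo $\mathfrak m_{p_i}^{e_i}$ for all $i$, in trivializations pulled back from the target, then it is a pullback.

Both conditions are open.
\end{lemma}
\begin{proof}
Let $H$ be the scheme of tuples $(\varphi,p_1,\dots,p_k)$ with distinct $p_i$ at which $d\varphi$ vanishes to order $e_i-1$. It is cut out by $2d-2$ equations in a manifold of dimension $2d+1+k$. Suppose a tangent vector fixes all the values $\varphi(p_i)$. Then $\dot\varphi/d\varphi$ is a regular vector field on $\bP^1$, and it determines the $\dot p_i$. So these tangent vectors form a space of dimension at most $3$. Therefore $H$ is smooth of dimension $k+3$, the values give a submersion, and (i) holds on a dense open set.

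Now fix any distinct points $p_i$. In the Grassmannian of pencils of degree $d$, having a member which vanishes to order at least $e_i$ at $p_i$ is a special Schubert condition of codimension $e_i-1$. By Pieri's rule some pencil satisfies all these conditions. Its Wronskian has degree $2d-2$, so it has no base points and has exactly the required ramification.

Thus $H$ maps onto the space of the $(p_i)$, and by Sard's theorem this map is a submersion somewhere. The kernel of its differential is the space of sections in (ii). At such a point it has dimension $3$.
\end{proof}

From now on $\tau$ is admissible. For $v\in|B_j|$ put $z_v=(l'-B_j,E_v)$ and $r_v=(l'-m+B_j,E_v)\ge0$.

\begin{definition}
A \emph{model} is a germ of a smooth surface along a curve with the weighted graph $|Z|$, together with a meromorphic function subject to two conditions.

First, at every point some M\"obius transform $f$ of the function has one of the following normal forms. Here $E_v=\{x=0\}$, and at a node the other component is $E_w=\{y=0\}$.
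\[\begin{array}{lll}
v\text{ horizontal:}&y&\text{at ordinary points},\\
&y^2+x&\text{at finitely many points, called \emph{folds}},\\
&x+y&\text{at nodes with $w$ horizontal};\\[3pt]
v\text{ vertical:}&x^{m_v}&\text{at ordinary points and at nodes with $w$ horizontal},\\
&x^{m_v}y^{m_w}&\text{at nodes inside a block},\\
&x^{m_v}/y^{m_w}&\text{at nodes between two blocks},\\
&x^{m_v}y&\text{at $\max(z_v,0)$ further points},\\
&x^{m_v}/y&\text{at $r_v+\max(-z_v,0)$ further points}.
\end{array}\]
Second, on a horizontal $E_v$ the function has degree $d_v$ and satisfies Lemma \ref{lem:P1}(i),(ii), the $p_i$ being the nodes and the folds.
\end{definition}

Numerator and denominator define a pencil, which we restrict to $Z$. If $z_v<0$, then $m_v=Z_v$ by (A1). So at the points $x^{m_v}/y$ the two sections are $0$ and $y$, and we divide them by $y$ at $-z_v$ of these points. The result has class $l'$ and type $\tau$. (If $m=Z$ and $|Z|$ is disconnected, use general M\"obius transforms on the different connected components to make the two sections independent.)

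At the remaining base points $V$ is $\langle x^{m_v},y\rangle$ or $\langle x^{m_v},y^{m_w}\rangle$, so $W$ is onto there too. Its kernel has finite support, hence
\begin{equation}\label{eq:DJ}
H^1(\cD)=H^1(\cJ)\quad\text{for a model.}
\end{equation}

\begin{lemma}\label{lem:model}
Models exist. In a model, a section of $\cJ_l$ which agrees on each $(m_v+l_v)E_v$ with some $q_v\in S^2V$ belongs to $K_l$.
\end{lemma}
\begin{proof}
Let $v\in|B_j|$. The exponents of $y$ prescribed along $E_v$ add up to
\[(B_j,E_v)-m_vE_v^2-(m-B_j,E_v)+z_v-r_v=-m_vE_v^2 .\]
So they are the orders of a rational section of $\cO_{\bP^1}(-m_vE_v^2)$. This section is a function on $N_v$, homogeneous of degree $m_v$ on the fibres, with the required normal forms.

Let $v$ be horizontal. Its vertical neighbours satisfy $m_w\le d_v$ by (A1), and (B) for $l=E_v$ says that $\sum(m_w-1)\le2d_v-2$. Apply Lemma \ref{lem:P1} with index $m_w$ for each vertical neighbour, index $1$ for each horizontal neighbour, and as many further indices $2$ as needed. Pull $\varphi$ back to $N_v$. At the further points it is $\zeta^2$ in a coordinate $\zeta$ on $E_v$, and regluing a bidisc by $\zeta=y\sqrt{1+x/y^2}$ creates a fold. At the point of a horizontal neighbour it is $\zeta$, and we put $y=\zeta-x$.

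Plumb the pieces using the normal coordinates. Since the graph has no cycles, the functions can be matched by successive M\"obius transformations.

For the second claim we check the edge conditions. At a node with $f=x+y$ and $l_vl_w>0$, the power $(x+y)^i$ lies in the homogeneous ideal $(x^{l_v},y^{l_w})$ only for $i\ge l_v+l_w-1$. At a node on a vertical component, $S^2V$ has a basis of three monomials, and a monomial which survives on both sides has the same coefficient in $q_v$ and $q_w$. The other nodes impose no condition.
\end{proof}

We deform a model by regluing a small bidisc along the time $t$ flow of a vector field $\theta$, defined near an annulus. In normal coordinates, and with $i\ge0$, $k\ge1$, we use
\begin{itemize}
\item[(S1)] $\theta=x^{i+1}y^{-k}\partial_x$ at an ordinary point of a horizontal component;
\item[(S2)] $\theta=x^iy^{-k}\partial_y$ at an ordinary point of a vertical component;
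\item[(S3)] $\theta=\frac1{2y}\partial_y$ at a fold.
\end{itemize}
The first two preserve $f$. In the third, $f$ extends over the bidisc as $y^2+x+t$. So for small $t$ we get families of models.

Allow the sections of $\cJ_l$ to have poles, in the part $\cN_l$, along a fixed large divisor in the unchanged region. Then $H^1$ vanishes and the sections form a vector bundle over the $t$-disc. Taking polar parts exhibits $H^0(\cJ_l)$ and $H^1(\cJ_l)$ as the kernel and cokernel of a holomorphic family of matrices. Thus $h^1(\cJ_l)$ is upper semicontinuous. When it is constant, all elements of $H^0(\cJ_l)$ and of $H^1(\cJ_l)^*$ extend holomorphically in $t$.

The key lemma is the following.

\begin{lemma}\label{lem:key}
If $\tau$ is admissible, then some model has $H^1(\cJ)=0$.
\end{lemma}
\begin{proof}
\emph{Step 1) Choice of the model.}
Take a model minimizing $\sum_lh^1(\cJ_l)$, and suppose the minimum is positive. Fix a minimal $l$ with $H^1(\cJ_l)\ne0$; then $l>0$. We will prove that $h^0(\cJ_l)\le\kappa(l)$. This gives $\chi(\cJ_l)<\kappa(l)$, contradicting (B).

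Let $\Omega=H^1(\cJ_l)^*$. By \eqref{eq:J} it consists of the sections of $\omega_l\otimes\cN_l^{-1}$ which annihilate the image of $\C^n$. Locally these are $\cL^{-2}$-valued $2$-forms with poles bounded by $m+l$, modulo those with poles bounded by $m$. By the minimality of $l$,
\begin{equation}\label{eq:pole}
\text{every $0\ne\omega\in\Omega$ has a pole of order exactly $m_v+l_v$ along each $E_v\subset|l|$.}
\end{equation}
For horizontal $v$ with $l_v=1$, let $\omega_v$ be the residue of $\omega$ along $E_v$. It is a rational $\cL^{-2}$-valued $1$-form. Its poles lie at the nodes $E_v\cap E_w$ and have order at most $m_w+l_w$. Call a fold on such an $E_v$ \emph{blind} if $\omega_v$ vanishes there for all $\omega\in\Omega$. Call $v$ \emph{bad} if it has a blind fold.

Among the models with the same numbers $h^1(\cJ_\bullet)$, choose one with the fewest blind folds. By semicontinuity, the nearby models in the families (S1)--(S3) have the same numbers $h^1(\cJ_\bullet)$ and the same blind folds. So what we prove about our model applies to them as well.

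\smallskip
\emph{Step 2) Bad vertices.}
Let $v$ be bad and $d=d_v$. We claim that $v$ has exactly one neighbour $w$ in $|l|$, that $w$ lies in a block $B_j$, and that
\[m_w=d,\qquad l_w\ge2d+1 .\]
We also claim that, with $f=b_j/s_0$, every $\omega\in\Omega$ satisfies
\begin{equation}\label{eq:bad}
\omega_v=\sum_{k\ge3}\eta_k\,f^{-k-1}df\otimes s_0^{-2},\qquad\eta_k\in\C .
\end{equation}

Apply (S3) at a blind fold, and take a holomorphic family $\omega(t)\in\Omega(t)$. On the reglued disc $f=y^2+t$ in the normal form, and $\omega(t)_v=g(y,t)\,df\otimes s_0^{-2}$. Blindness says that $g$ is holomorphic.

Outside the disc the curve does not move, so the derivative $\dot\omega(t)$ is defined there. On the annulus it corresponds to $Dg$, where $D=\partial_t-\frac1{2y}\partial_y$. As $df=2y\,dy$, it extends regularly over the disc. It also annihilates the image of $\C^n$, which is represented by fixed cocycles outside the disc. So $\dot\omega(t)$ is again a family in $\Omega(t)$.

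By induction $D^kg$ is holomorphic for all $k$. But $D$ preserves parity in $y$ and lowers the order of a nonzero odd function by exactly two. Hence $g$ is even in $y$.

Set $t=0$ and view $f,g$ as rational functions on $E_v$. By L\"uroth's theorem $\C(f,g)=\C(h)$, and $h$ is ramified at the fold. Write $f=a\circ h$, and suppose $\deg a\ge2$. Then $a$ has two distinct critical points. Each fibre of $f$ contains at most one critical point, so $h$ is totally ramified over both of them, and it is therefore unramified elsewhere. The fold is then one of these two total ramification points, and $f$ has index at least $4$ there. This is false, so $g\in\C(f)$.

Thus for $\omega\ne0$ we have $\omega_v=f^*\eta$, where $\eta$ is a nonzero rational section of $K_{\bP^1}(-2)$. This bundle has degree $-4$, so $\eta$ has a pole. The fibre over a pole consists of nodes. By Lemma \ref{lem:P1}(i) it is a single node $E_v\cap E_w$, and $m_w=d$. There is only one totally ramified node, because there is also a fold. This proves \eqref{eq:bad}. The pole of $\omega_v$ has order at least $3d+1$, so $l_w\ge2d+1$.

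Now cut the graph at any edge $vu$. Write $l=l_1+l_2$ accordingly, with $v\in|l_1|$, and let $x$ be the equation of $E_u$. There is an exact sequence
\begin{equation}\label{eq:MV}
0\to\cJ_l\to\cJ^{(1)}\oplus\cJ^{(2)}\to P_{vu}\to0,\qquad P_{vu}=(\C+x^{m_u}\C\{x\})/(x^{m_u+l_u}).
\end{equation}
Here $\cJ^{(i)}$ is the part of $\cJ_{l_i}$ on the corresponding side, and $H^1(\cJ^{(i)})=H^1(\cJ_{l_i})$. The coboundary of $\xi\in P_{vu}$ pairs with $\omega$ as the residue of $\xi\omega_v$ at the node. For $u\ne w$ this residue is zero, so $\omega$ induces a nonzero functional on $H^1(\cJ_{l_1})\oplus H^1(\cJ_{l_2})$. Minimality forces $l_2=0$, which completes the claim.

\smallskip
\emph{Step 3) An enlarged sheaf.}
For bad $v$, with $w$ and $d$ as above, we have $f=x^d$ at the node. Let $R_v\subset P_{vw}$ be spanned by the $x^i$ with $d<i<d+l_w$ and $d\nmid i$. Then
\begin{equation}\label{eq:R}
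\dim R_v\ge2(d_v-1).
\end{equation}
Let $\cJ'\supset\cJ_l$ be obtained by allowing, at each of these nodes, the two germs in \eqref{eq:MV} to differ by an element of $R_v$. By \eqref{eq:bad} the coboundary of $R_v$ is zero. Hence
\begin{equation}\label{eq:Jprime}
H^1(\cJ')=H^1(\cJ_l),\qquad h^0(\cJ')=h^0(\cJ_l)+\sum_{v\text{ bad}}\dim R_v .
\end{equation}
The same holds for the nearby models. So $h^1(\cJ')$ is constant in the families (S1)--(S3), and as for $\cJ_l$ every $s\in H^0(\cJ')$ extends holomorphically in $t$.

Write $s=\sigma s_0^2$ on the bidisc. Differentiating the gluing relation at $t=0$ shows that $\theta(\sigma)s_0^2$ is a coboundary. Therefore
\begin{equation}\label{eq:hess}
\Res\big(\theta(\sigma)s_0^2\,\omega\big)=0\qquad\text{for all $s\in H^0(\cJ')$, $\omega\in\Omega$, and $\theta$ as in (S1)--(S3).}
\end{equation}
Letting $i,k$ vary and using \eqref{eq:pole}, we get the following at ordinary points of $E_v\subset|l|$. Modulo $x^{m_v+l_v}$, the function $\sigma$ depends only on $y$ if $v$ is horizontal, and only on $x$ if $v$ is vertical.

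\smallskip
\emph{Step 4) Horizontal vertices which are not bad.}
Say that $s\in H^0(\cJ')$ is \emph{trivial on $v$} if it agrees on $(m_v+l_v)E_v$ with an element of $S^2V$. This is automatic when $l_v=0$. We show that it holds for every horizontal $v\in|l|$ which is not bad.

First, $\partial_y\sigma$ vanishes at each fold of $E_v$. If $l_v=1$, this is \eqref{eq:hess} for (S3), since the fold is not blind. If $l_v\ge2$, Step 3 shows that $d\sigma\wedge df$ vanishes along $E_v$, and $df=dx$ at the fold.

At a node with a vertical neighbour $w$, the function $\sigma|_{E_v}$ is constant to order $m_w$ by the definition of $\cJ_l$. So Lemma \ref{lem:P1}(ii) gives $q\in S^2V$ with $s=q$ on $E_v$. By Step 3, $s=q$ on $l_vE_v$.

\smallskip
\emph{Step 5) Vertical vertices.}
Let $w\in|B_j|\cap|l|$ and $f=b_j/s_0$. At ordinary points $f=x^{m_w}$, so by Step 3
\[\sigma=\sum_\alpha a_\alpha f^\alpha,\qquad a_\alpha\in\C,\quad\alpha m_w\in\mathbb Z,\quad\alpha<1+l_w/m_w .\]
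Here $\alpha=0$ or $\alpha\ge1$, and each term continues analytically along $E_w$. Call an exponent $\alpha$ \emph{exotic} if $a_\alpha\ne0$ and $\alpha\notin\{0,1,2\}$. Then $s$ is trivial on $w$ exactly when it has no exotic exponent there.

There is no exotic exponent if $E_w$ contains a base point. Indeed, in the basis $x^a,y^b$ of the normal form, the terms of $s$ are multiples of $x^{a\alpha}y^{b(2-\alpha)}$. Away from the nodes $b=1$, so $2-\alpha$ is a nonnegative integer. At a node between two blocks, $s\in\C y^{2b}+\C x^{2a}+x^ay^b\cO$, which again forces $\alpha\in\{0,1,2\}$.

Suppose $\alpha$ is exotic on $w$; then $\alpha>1$. Let $\cC$ be the connected component of $w$ in
\[\{u\in|B_j|\,:\ l_u>(\alpha-1)m_u\},\]
and let $E_\cC$ be the corresponding curve. At a node of $E_\cC$ we have $f=x^ay^b$, and the monomial $x^{a\alpha}y^{b\alpha}$ is visible from both sides. So the term $a_\alpha f^\alpha$ continues over all of $E_\cC$. This has three consequences:
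\begin{itemize}
\item $E_\cC$ contains no base point, so it meets no other block and $s_0$ has no zero on it;
\item $f^\alpha$ has a single-valued holomorphic branch near $E_\cC$;
\item by Step 4, every horizontal neighbour of $\cC$ in $|l|$ is bad.
\end{itemize}
In particular $l_u\le(\alpha-1)m_u$ for every neighbour $u$ of $\cC$ which is not bad.

\emph{We claim that $\cC$ has at least two bad neighbours.} Suppose it has at most one. If it has one, say $v$, fix $0\ne\omega\in\Omega$ and let $N$ be the largest $k$ with $\eta_k\ne0$ in \eqref{eq:bad}. Then $N<\alpha$. Otherwise the section $f^Ns_0^2$ of $\cJ_l$, defined near $E_\cC$, would vanish on all neighbours except $v$. Its class on an annulus of $E_v$ around the node would then be zero, whereas it pairs with $\omega$ to $d_v\eta_N\ne0$.

With or without a bad neighbour, take $0\ne\omega\in\Omega$ and put
\[l''=\sum_{u\in\cC}\big(l_u-(\alpha-1)m_u\big)E_u,\qquad 0<l''<l .\]
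Near $E_\cC$ the form $f^{\alpha-1}\omega$ has poles bounded by $m+l''$, apart from a possible simple pole along the bad component $E_v=\{y=0\}$. Since $N<\alpha$, its residue along $E_v$ has a pole of order at most $d_v$ at the node. So we can remove the simple pole by subtracting a form $h(x)x^{-d_v}y^{-1}dx\wedge dy\otimes s_0^{-2}$ with $h$ holomorphic. This form is zero in $\omega_l\otimes\cN_l^{-1}$ away from $E_v$.

We obtain a section of $\omega_{l''}\otimes\cN_{l''}^{-1}$, nonzero by \eqref{eq:pole}. So $H^1(\cN_{l''})\ne0$. The map $H^0(\cJ_{l''})\to\C^n$ is onto, because only the block $B_j$ meets $E_\cC$ and $s_0^2$ is nonzero on $B_j$. Hence $H^1(\cJ_{l''})\ne0$ by \eqref{eq:J}. This contradicts the minimality of $l$ and proves the claim.

Finally, \emph{an exotic exponent is never an integer}. Indeed, let $v$ be a bad neighbour of $\cC$. The trace of $s|_{E_v}$ under $f:E_v\to\bP^1$ is a section of $\cO_{\bP^1}(2)$. As $f$ is totally ramified at the node, this trace is $d_v$ times the part of the expansion of $s|_{E_v}$ with integral exponents. So that part has degree at most $2$ in $f$. By the definition of $\cJ'$ it agrees with the integral part on the vertical side.

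\smallskip
\emph{Step 6) The count.}
Let $\pi:H^0(\cJ')\to\bigoplus_{v\text{ bad}}R_v$ record the terms with nonintegral exponents on the vertical side of each bad node. Its coordinates are indexed by pairs $(v,\alpha)$. If the coordinate $(v,\alpha)$ is not identically zero, Step 5 provides a second bad neighbour $v'$ of the same set $\cC$. The coordinates $(v,\alpha)$ and $(v',\alpha)$ are then proportional. Hence
\[{\rm rank}\,\pi\le\tfrac12\sum\dim R_v .\]

By Steps 4 and 5, an element of $\ker\pi$ is trivial on all vertices which are not bad. On a bad $E_v$ it is a section of $\cO_{\bP^1}(2d_v)$ which is constant to order $d_v$ at the node. Modulo $S^2V$, such sections form a space of dimension $d_v-1$. If the element is trivial on the bad vertices too, its two germs at each bad node are polynomials in $f$, and so they agree. It then lies in $H^0(\cJ_l)$, and in $K_l$ by Lemma \ref{lem:model}. Using \eqref{eq:R} we conclude that
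\[h^0(\cJ')\le\tfrac12\sum\dim R_v+\sum(d_v-1)+\kappa(l)\le\sum\dim R_v+\kappa(l),\]
where the sums run over the bad vertices. By \eqref{eq:Jprime}, $h^0(\cJ_l)\le\kappa(l)$. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
There are finitely many types on $Z$, so we may treat them one at a time. For generic $\tX$, every point of $G_\tau$ has $H^1(\cD)=0$ by Lemma \ref{lem:gen}(1). By Lemma \ref{lem:def}, $G_\tau$ is smooth of dimension $\rho(\tau)$ at each of its points. If it is nonempty, then $\tau$ is admissible by Lemma \ref{lem:nec}.

Conversely, let $\tau$ be admissible. Lemma \ref{lem:key} and \eqref{eq:DJ} give a model with $H^1(\cD)=0$. Its cycle $Z$ is one of the curves $Z_q$, so Lemma \ref{lem:gen}(2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
A pencil with fixed part $F$ is a pencil without fixed components in $H^0(Z-F,\cL(-F))$. The map $\pic^{l'}(Z)\to\pic^{l'-F}(Z-F)$ is an affine surjection with fibres of dimension $h^1(\cO_Z)-h^1(\cO_{Z-F})$. Now apply Theorem \ref{th:main} to all the cycles $Z-F$. If $h^0(\cO_Z)=1$, a nonempty fibre of the Abel map is open in $\bP H^0(Z,\cL)$. It has more than one point exactly when $\cL$ has a pencil without fixed components.
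\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Luroth}]
A globally generated line bundle on a curve is generated by two general sections. For $Z\gg0$ we have $H^1(\tX,\cL(-Z))=0$ for all $\cL$ of class $l'$, by the Grauert--Riemenschneider vanishing theorem. So line bundles and their sections extend from $Z$ to $\tX$, which gives the statement on maps to $\bP^1$.

If $\{M_j\}$ is admissible, its models have no base points on $Z$. Lemmas \ref{lem:key} and \ref{lem:gen}(2) then give a globally generated bundle.

Conversely, let $(\cL,V)$ be a pencil without base points. Its blocks satisfy $|B_j|=|Z_j|$. For $0<l\le Z_j-B_j$ we have $\kappa(l)>n$, so (B) gives $\chi(B_j+l)>\chi(B_j)$. By \eqref{eq:submod}, $\chi(\max(B_j,M_j))\le\chi(B_j)$. Hence $B_j\ge M_j$.

For the type $\{M_j\}$, condition (A1) now follows at the horizontal vertices, and it holds at the vertical ones by the maximality of $M_j$. Condition (A2) is trivial. To prove (B), note that $H^1(\cN)\to H^1(\cL^2)$ factors through $H^1(\cJ)=0$, and that $\cL$ is trivial on each $B_j$. By Theorem \ref{th:NN}(b),
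\begin{equation}\label{eq:L2}
h^1(A,\cL^2)\le h^1(Z,\cL^2)=\sum_jh^1(\cO_{B_j})\le\sum_jp_j\qquad\text{for all }0\le A\le Z .
\end{equation}

Put $M=\sum M_j$. From now on $k_v$ and $\kappa$ refer to the type $\{M_j\}$. Suppose $l$ is a minimal cycle violating (B). For $i=0,1$, an \emph{$i$-region} is a connected component of $\{w\text{ vertical}:l_w>iM_w\}$. It is \emph{isolated} if it has no horizontal neighbour in $|l|$.

There is no isolated region. Otherwise take one, $\cC$, with $i$ as large as possible, and let $l''$ be the restriction of $l-iM$ to $\cC$. Then $\kappa(l-l'')=\kappa(l)-1$. Passing from $l$ to $l-l''$ lowers the left hand side of (B) by
\[\big(\chi(M+l'')-\chi(M)\big)-(l-l'',l'') .\]
The first term is at least $1$ by the maximality of the $M_j$. Also $(l-l'',E_w)\le i(M,E_w)\le0$ for $w\in\cC$. So $l-l''$ violates (B) as well. This is impossible, because $l$ is minimal and (B) is an equality at the zero cycle.

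Form the space $K_l$ of Section 3 with these numbers $k_v$, $k_{vw}$ and the members $b_j$ of our pencil. Since $B_j\ge M_j$, it maps to $H^0(M+l,\cL^2)$. An element of the kernel has $q_v=0$ at the horizontal vertices, and $q_w$ divisible by $b_j$ on $|B_j|$. As no region is isolated, the edge conditions make all its other coefficients vanish. So the map is injective, and \eqref{eq:L2} gives
\[\kappa(l)\le\chi(M+l)+2(l',l)+\sum_jp_j=\chi(l)+(2l'-M,l)+n .\]
This contradicts the choice of $l$. Hence $\{M_j\}$ is admissible.

In case (a) there are no blocks and $\kappa(l)\ge3$, so the stated inequalities are necessary. For sufficiency, cut $l$ at the edges of $|l|$ with $l_v+l_w\le3$. At such an edge $k_{vw}=l_vl_w$, so $\chi-\kappa$ is additive under the cut. Each resulting connected piece has $\kappa=3$.

In case (b), the inequalities $d\ge(M_j,E_u)$ are condition (A1) at $u$. The others are necessary by \eqref{eq:L2}, because $h^0(l,\cL^2)\ge3$ for $l\ge E_u$. For sufficiency, recall that a minimal cycle $l$ violating (B) has no isolated region. So it has $l_u>0$ and $\kappa(l)=3$, and (B) for $l$ is the stated inequality for $M+l$.
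\end{proof}

\begin{example}
Let $\cT$ have a central vertex $u$ with $E_u^2=-b$, joined to $N<2b$ vertices of self-intersection $-2$. Each $M_j$ is a single reduced curve, and $p_j=0$. The minimum of $\chi(l)$ over the cycles with $l_u=a$ is
\[a+b\binom a2-N\lfloor a^2/4\rfloor .\]
The inequalities of Corollary \ref{cor:Luroth}(b) for $a=1,2$ imply all the others. So the generic $\tX$ has a map to $\bP^1$ of degree $d\ge1$ on $E_u$, contracting the other components, if and only if $4d\ge N-b+1$. A weighted homogeneous singularity with the same graph always has such a map of degree $1$.
\end{example}

\end{document}
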